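# The functional Mahler inequality level by level, and its equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be an even convex function on $\mathbb R^n$ with $\varphi(0)=0$ and $0<\int e^{-\varphi}<\infty$. We prove that every sublevel set $\{\varphi(x)+\varphi^*(y)\le r\}$ has volume at least $(4r)^n/n!$ and contains symplectic balls of every capacity below $4r$. We determine when equality holds in the volume bound, even at a single level $r$. Integrating in $r$ settles the equality case of the even functional Mahler conjecture in every dimension.

## 1. Introduction

Let $\mathcal C_n$ be the class of even, lower semicontinuous, convex functions $\varphi:\mathbb R^n\to[0,\infty]$ with $\varphi(0)=0$ and $0<\int e^{-\varphi}<\infty$. The last condition means that $\varphi$ is finite near $0$ and has bounded sublevel sets. The Legendre transform $\varphi^*(y)=\sup_x(x\cdot y-\varphi(x))$ is an involution of $\mathcal C_n$. Put
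$$P(\varphi)=\int e^{-\varphi}\int e^{-\varphi^*}.$$
Any even convex function with $0<\int e^{-\varphi}<\infty$ is brought into $\mathcal C_n$ by subtracting $\varphi(0)$ and taking the lower semicontinuous hull. The second operation changes the function only on a null set, and neither changes $P$.

*Hanner polytopes* are the invertible linear images of the bodies built from centred segments by iterated $\ell_1$- and $\ell_\infty$-sums. Let $I_K$ equal $0$ on $K$ and $\infty$ elsewhere. We call $\varphi$ a *Hanner function* if
$$\varphi(x_1+x_2)=\|x_1\|_{K_1}+I_{K_2}(x_2),\qquad x_i\in E_i,\tag{1}$$
where $\mathbb R^n=E_1\oplus E_2$ and $K_i\subset E_i$ are Hanner polytopes. One of the subspaces may be $\{0\}$.

The functional Mahler conjecture is due to Fradelizi and Meyer [FM1, FM2]. We take its full statement from [FN, Conjecture 1].

**Conjecture.** *For $\varphi\in\mathcal C_n$ one has $P(\varphi)\ge4^n$, with equality if and only if $\varphi$ is a Hanner function.*

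### Previous results

For unconditional functions, the inequality was proved in [FM1, FM2] and the equality case in [FGMR]. Fradelizi and Nakhle [FN] proved the full conjecture for $n=2$.

In 2026, OpenAI [O1] proved Mahler's inequality $|K||K^\circ|\ge4^n/n!$ for symmetric convex bodies in all dimensions, together with the following classification.

**Theorem H** ([O1, Theorem 1.1]). *A symmetric convex body $K\subset\mathbb R^d$ satisfies $|K||K^\circ|=4^d/d!$ if and only if it is a Hanner polytope.*

The inequality $P(\varphi)\ge4^n$ is deduced in [O1] by an argument of [FM1], which uses bodies in dimension $n+m$ and lets $m\to\infty$. As [O1] points out, this limit does not classify the extremal functions. To my knowledge, that classification has remained open for every $n\ge3$. A companion paper [O2] proves that $\operatorname{int}K\times\operatorname{int}K^\circ$ has Gromov width $4$.

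### New results

For $\varphi\in\mathcal C_n$ and $r>0$, put
$$H_\varphi(x,y)=\varphi(x)+\varphi^*(y),\qquad \Omega_\varphi(r)=\{H_\varphi\le r\},\qquad V_\varphi(r)=|\Omega_\varphi(r)|.$$
The set $\Omega_\varphi(r)$ is a symmetric convex body in $\mathbb R^{2n}$.

**Theorem 1.** *For all $n\ge1$, $\varphi\in\mathcal C_n$ and $r>0$,*
$$V_\varphi(r)\ge\frac{(4r)^n}{n!}.\tag{2}$$
*If equality holds for one $r>0$, then $\varphi$ is a Hanner function. Hanner functions give equality for all $r>0$.*

Since $P(t\varphi)=t^{n+1}\int_0^\infty e^{-tr}V_\varphi(r)\,dr$, the known inequality bounds the Laplace transform of $V_\varphi$. Theorem 1 bounds $V_\varphi$ pointwise, so the exponential can be replaced by any decreasing weight.

**Corollary 2.** *Let $f:[0,\infty]\to[0,\infty)$ be nonincreasing, with $0<\int_0^\infty f(r)r^{n-1}dr<\infty$. For $\varphi\in\mathcal C_n$,*
$$\iint f\big(\varphi(x)+\varphi^*(y)\big)\,dx\,dy\ \ge\ \frac{4^n}{(n-1)!}\int_0^\infty f(r)r^{n-1}dr,$$
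*with equality if and only if $\varphi$ is a Hanner function. In particular, taking $f(r)=e^{-r}$, the Conjecture holds in every dimension, including its equality case.*

Inequality (2) comes from a symplectic statement. Give $\mathbb R^{2n}$ the form $\omega_{\rm st}=\sum dx_j\wedge dy_j$. Let $B(c)=\{z\in\mathbb R^{2n}:\pi|z|^2<c\}$, a ball of volume $c^n/n!$.

**Theorem 3.** *For $\varphi\in\mathcal C_n$ and $0<c<4r$, the ball $B(c)$ embeds symplectically into the interior of $\Omega_\varphi(r)$.*

Comparing volumes for Hanner functions shows that $4r$ is optimal. For $\varphi=I_K$ we have $\Omega_\varphi(1)=K\times K^\circ$, so the inequality of [O1] and the embeddings of [O2] are special cases.

### Method and credit

We average a plurisubharmonic function built from $\varphi$ over circles. This gives a path of Kähler forms on $\mathbb C^n$, each with a Hamiltonian. At one end the Hamiltonian generates rotations, and its sublevel sets are symplectic balls. At the other end it dominates $H_\varphi$ by Jensen's inequality. In between, it decreases along Moser's flow [M]. The equality cases are read off from the Jensen step.

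The conformal map $F$ below is due to Gross [G]. Its use for Mahler's problem comes from [O1, O2], and the idea of entering phase space through a monotone momentum map comes from [O2]. The monotonicity in Step 4 is a one-sided form of Berndtsson's observation [B] that the distribution of the velocity of a Kähler geodesic does not depend on time.

The only result of [O1, O2] that we use is Theorem H. It enters at the very end of the proof of Theorem 1, to identify the bodies $K_1$ and $K_2$.

## 2. The conformal map

On the unit disc $\mathbb D$ define the odd holomorphic functions
$$F(\zeta)=\frac8{\pi^2}\sum_{j\ge0}\frac{\zeta^{2j+1}}{(2j+1)^2},\qquad S=\zeta F'=\frac4{\pi^2}\log\frac{1+\zeta}{1-\zeta},\qquad T=\zeta S'.$$
They extend holomorphically across the unit circle away from $\pm1$. The function $F$ is continuous on $\overline{\mathbb D}$, with $F(\pm1)=\pm1$, and $S$ vanishes only at $0$. On $\Delta=\overline{\mathbb D}\setminus\{0,\pm1\}$ put
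$$h=\operatorname{Re}(F\bar S),\qquad \kappa=\operatorname{Re}(T/S).$$
For $0<\theta<\pi$ put
$$t(\theta)=1-\frac{2\theta}\pi,\qquad p(\theta)=\frac2\pi\log\cot\frac\theta2,\qquad \ell(\theta)=t(\theta)p(\theta)+\frac2\pi\int_0^\theta p .$$
Write $\langle\,\cdot\,\rangle=\frac1\pi\int_0^\pi\cdot\;d\theta$. The functions $p$ and $\ell$ are integrable, and $\langle p\rangle=0$.

**Lemma 4.**

1. *At $\zeta=e^{i\theta}$ with $0<\theta<\pi$, we have $S=\frac2\pi(p+i)$, $\operatorname{Re}F=t$ and $h=\frac2\pi\ell$. Moreover $\ell>|p|$.*
2. *Both $h$ and $\kappa$ are positive on $\Delta$. The mean of $\kappa$ over each circle $|\zeta|=\rho\le1$ is at most $1$.*
3. *As $\zeta\to\pm1$ in $\Delta$, we have $\bar S/h\to\pm1$, $\ 1/h\to0$ and $|S|^2/h^3\to0$.*

*Proof.* (1) The formula for $S$ follows from $\frac{1+e^{i\theta}}{1-e^{i\theta}}=i\cot\frac\theta2$. Integrating $\partial_\theta F=iS$ gives $F=t+\frac{2i}\pi\int_0^\theta p$, and hence $h=\frac2\pi\ell$. Since $p$ is strictly decreasing, $\frac2\pi\int_0^\theta p>(1-t)p$, so $\ell>p$. The substitution $\theta\mapsto\pi-\theta$ preserves $\ell$ and changes the sign of $p$. Thus $\ell>|p|$.

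(2) The function $F/S$ is holomorphic in $\mathbb D$ and continuous on $\overline{\mathbb D}$. It equals $1$ at $0$ and $0$ at $\pm1$. By (1) and oddness, its real part $h/|S|^2$ is positive on the rest of the unit circle. The minimum principle gives $h>0$.

Write $\log\frac{1+\zeta}{1-\zeta}=w=a+ib$, where $|b|\le\pi/2$ and $w\neq0$. Then $T/S=\sinh w/w$, so
$$|w|^2\kappa=a\sinh a\cos b+b\sin b\cosh a>0.$$
The function $\kappa$ is harmonic in $\mathbb D$ with $\kappa(0)=1$, so its mean is $1$ for $\rho<1$. Fatou's lemma covers $\rho=1$.

(3) We have $F\to\pm1$ and $\operatorname{Re}S\to\pm\infty$, while $\operatorname{Im}S$ is bounded. Hence $h/|S|\to1$, and the three limits follow. ∎

## 3. The construction for smooth functions

Call $\varphi\in\mathcal C_n$ *regular* if it is finite and $C^\infty$, with $\nabla^2\varphi\ge\varepsilon I$ for some $\varepsilon>0$. Then $\varphi^*$ is also finite and smooth, and $\nabla\varphi^*=(\nabla\varphi)^{-1}$.

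For regular $\varphi$ and $z=x+i\xi\in\mathbb C^n$, define
$$Y(z)=\Big\langle\nabla\varphi\Big(\frac{px+\xi}\ell\Big)\Big\rangle,\qquad
\Gamma(z)=\varphi(x)+\Big\langle\varphi^*\Big(\nabla\varphi\Big(\frac{px+\xi}\ell\Big)\Big)\Big\rangle .$$
Both are smooth, because $p/\ell$ and $1/\ell$ are bounded. Jensen's inequality gives
$$H_\varphi(x,Y(z))\le\Gamma(z).\tag{3}$$
Therefore the set
$$A_\varphi(r)=\{(x,Y(z)):\ z=x+i\xi,\ \Gamma(z)\le r\}$$
is contained in $\Omega_\varphi(r)$.

**Proposition 5.** *If $\varphi$ is regular and $r>0$, then $B(4r)$ embeds symplectically into $A_\varphi(r)$.*

*Proof.* For a real function $f$ on $\mathbb C^n$, write $d^cf=f_x\cdot d\xi-f_\xi\cdot dx$ and $\nabla f=f_x+if_\xi$.

**Step 1: the potential.** For $z\in\mathbb C^n$ and $\zeta\in\Delta$, put
$$v(z,\zeta)=\frac{\operatorname{Re}(z\bar S)}{h}\in\mathbb R^n,\qquad u(z,\zeta)=\frac h{|S|^2}\,\varphi(v).$$
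Since $h>0$ and $\varphi=\varphi^{**}$,
$$u(z,\zeta)=\sup_{y\in\mathbb R^n}\operatorname{Re}\frac{y\cdot z-\varphi^*(y)F(\zeta)}{S(\zeta)}.\tag{4}$$
Thus $u$ is a smooth supremum of pluriharmonic functions on $\mathbb C^n\times(\mathbb D\setminus\{0\})$, and so it is plurisubharmonic there. For $\sigma<0$ define
$$U_\sigma(z)=\frac1{2\pi}\int_0^{2\pi}u(z,e^{\sigma+i\theta})\,d\theta,\qquad G_\sigma=-\partial_\sigma U_\sigma,\qquad \omega_\sigma=dd^cU_\sigma .$$
The function $(z,s)\mapsto U_{\operatorname{Re}s}(z)$ is plurisubharmonic, being the average of the functions $u(z,e^{s+i\theta})$.

We have $v=(x\operatorname{Re}S+\xi\operatorname{Im}S)/h$. Hence the matrix $u_{x\xi}$ is symmetric, and $u_{xx}+u_{\xi\xi}=\nabla^2\varphi(v)/h$. It follows that
$$\omega_\sigma=\sum_{j,k}(M_\sigma)_{jk}\,dx_j\wedge d\xi_k,\qquad M_\sigma=\frac1{2\pi}\int_0^{2\pi}\frac{\nabla^2\varphi(v)}h\,d\theta>0.\tag{5}$$
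Here and below, integrands are evaluated at $\zeta=e^{\sigma+i\theta}$. For a real tangent vector $X=\alpha+i\beta$,
$$\iota_X\omega_\sigma=M_\sigma\alpha\cdot d\xi-M_\sigma\beta\cdot dx.\tag{6}$$

**Step 2: a formula for $G_\sigma$.** By the definition of $v$, the vector $(z-vF)/S$ is purely imaginary. So there is $q\in\mathbb R^n$ with
$$z=vF+iqS.\tag{7}$$
Multiplying (7) by $\bar F$ and taking imaginary parts gives $q=\operatorname{Im}(z\bar F)/h$. Differentiating (7) in $\theta$ gives
$$0=v_\theta F+i(v+q_\theta)S-qT.$$
Multiplying this by $\bar S$ and taking real parts gives $hv_\theta=\kappa|S|^2q$.

The supremum in (4) is attained at $\gamma=\nabla\varphi(v)$. Put $c=\varphi^*(\gamma)$, so that $c_\theta=v\cdot\gamma_\theta$. Differentiating (4) at its maximizer and using the Cauchy–Riemann equations, we get
$$\partial_\sigma u=\gamma\cdot\partial_\sigma\operatorname{Re}\frac zS-c\,\partial_\sigma\operatorname{Re}\frac FS
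=\gamma\cdot\partial_\theta\operatorname{Im}\frac zS-c\,\partial_\theta\operatorname{Im}\frac FS .$$
Integration by parts in $\theta$ now gives
$$G_\sigma=\frac1{2\pi}\int_0^{2\pi}q\cdot\gamma_\theta\,d\theta=\frac1{2\pi}\int_0^{2\pi}J\kappa\,d\theta,\tag{8}$$
where
$$J=\frac{|S|^2}{h^3}\;\operatorname{Im}(z\bar F)\cdot\nabla^2\varphi(v)\operatorname{Im}(z\bar F).$$
The pointwise identity $q\cdot\gamma_\theta=J\kappa$ holds on all of $\Delta$.

**Step 3: the end $\sigma=0$.** By Lemma 4(3), the functions $\nabla^2\varphi(v)/h$ and $J$, and all their $z$-derivatives, extend continuously to $\mathbb C^n\times(\overline{\mathbb D}\setminus\{0\})$ and vanish at $\zeta=\pm1$. The function $\kappa$ is positive and continuous on $\Delta$, with circular means at most $1$. Hence small neighbourhoods of $\pm1$ contribute arbitrarily little to (5), (8) and each of their $z$-derivatives, uniformly in $\sigma$ and in bounded $z$.

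Consequently (5) and (8) also define $M_0>0$, $\omega_0$ and $G_0$. Moreover $M_\sigma$, $G_\sigma$ and all their $z$-derivatives are jointly continuous in $(z,\sigma)$ up to $\sigma=0$.

We claim that
$$G_0=\Gamma.\tag{9}$$
Because $\varphi$ is even, the integrands in (5) and (8) are invariant under $\zeta\mapsto-\zeta$. We may therefore average over the upper semicircle only. There $v=(px+\xi)/\ell$. By Lemma 4(3), $v\to x$ as $\theta\to0$ and $v\to-x$ as $\theta\to\pi$. The real part of (7) gives $q=\frac\pi2(tv-x)$. Thus
$$\begin{aligned}
G_0&=\frac12\int_0^\pi(t\,c_\theta-x\cdot\gamma_\theta)\,d\theta
=\frac12\big[tc-x\cdot\gamma\big]_0^\pi+\langle c\rangle\\
&=x\cdot\nabla\varphi(x)-\varphi^*(\nabla\varphi(x))+\langle c\rangle=\varphi(x)+\langle c\rangle,
\end{aligned}$$
which is (9).

Next let $\Lambda(z)=(x,Y(z))$. The matrix $\partial_xY=\langle\nabla^2\varphi(v)\,p/\ell\rangle$ is symmetric. The matrix $\partial_\xi Y=\langle\nabla^2\varphi(v)/\ell\rangle=\frac2\pi M_0$ is positive definite, so $\xi\mapsto Y$ is injective for each $x$. Hence $\Lambda$ is an injective local diffeomorphism, and
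$$\Lambda^*\omega_{\rm st}=\tfrac2\pi\,\omega_0.\tag{10}$$

**Step 4: monotonicity.** For $\sigma<0$ let $X_\sigma=\alpha+i\beta=M_\sigma^{-1}\nabla G_\sigma$. By (6), $\iota_{X_\sigma}\omega_\sigma=d^cG_\sigma$. Since $\partial_\sigma\omega_\sigma=-dd^cG_\sigma$, Cartan's formula gives
$$\partial_\sigma\omega_\sigma+\mathcal L_{X_\sigma}\omega_\sigma=0.\tag{11}$$

Fix $z$ and $\sigma$. The function $\tau\mapsto U_{\sigma+\operatorname{Re}\tau}(z+\tau X_\sigma(z))$ is subharmonic near $0\in\mathbb C$. Its Laplacian at $0$ is
$$\alpha\cdot M_\sigma\alpha+\beta\cdot M_\sigma\beta-2\,dG_\sigma(X_\sigma)-\partial_\sigma G_\sigma\ \ge0 .$$
The first two terms add up to $dG_\sigma(X_\sigma)$. Therefore
$$\partial_\sigma G_\sigma+dG_\sigma(X_\sigma)\le0.\tag{12}$$

**Step 5: the end $\sigma=-\infty$.** Put $\rho=e^\sigma$ and rescale:
$$\tilde U_\rho(z)=U_\sigma(\rho z),\qquad \tilde G_\rho(z)=G_\sigma(\rho z),\qquad \tilde M_\rho(z)=\rho^2M_\sigma(\rho z).$$
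Let $\tilde\omega_\rho$ be the pullback of $\omega_\sigma$ under $z\mapsto\rho z$; its matrix is $\tilde M_\rho$. These objects are given by the same integral formulas, with $F,S$ replaced by $F(\rho e^{i\theta})/\rho$ and $S(\rho e^{i\theta})/\rho$. Both quotients extend smoothly to $\rho=0$ with value $\frac8{\pi^2}e^{i\theta}$. So all the rescaled objects are smooth up to $\rho=0$, and
$$\tilde U_0(z)=\frac1{2\pi}\int_0^{2\pi}\varphi\Big(\frac{\pi^2}8\operatorname{Re}(ze^{-i\theta})\Big)d\theta .$$
This function is invariant under the rotations $z\mapsto e^{i\theta}z$, whose generator is $R(z)=iz$.

The chain rule gives $\tilde G_\rho=(x\cdot\partial_x+\xi\cdot\partial_\xi-\rho\,\partial_\rho)\tilde U_\rho$. At $\rho=0$ this reads $\tilde G_0=d^c\tilde U_0(R)$.

There is $c_0>0$ such that
$$\tilde G_\rho(z)\ge c_0|z|^2\qquad(0\le\rho\le1).\tag{13}$$
Indeed, replacing $\nabla^2\varphi$ by $\varepsilon I$ in (8) bounds $\tilde G_\rho$ from below by a quadratic form depending continuously on $\rho\in[0,1]$. The rescaled $F$ is real and nonzero at $\theta=0$, and imaginary and nonzero at $\theta=\pi/2$. So $\operatorname{Im}(z\bar F)$ vanishes identically in $\theta$ only if $z=0$. Each of these forms is therefore positive definite, and (13) follows by compactness.

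Identify $\mathbb C^n$ with $\mathbb R^{2n}$, so that $\omega_{\rm st}=dd^c(|z|^2/4)$. For $0\le s\le1$ put
$$W_s=(1-s)\frac{|z|^2}4+s\,\tilde U_0,\qquad \eta_s=dd^cW_s,\qquad \mu_s=d^cW_s(R)=(1-s)\frac{|z|^2}2+s\,\tilde G_0 .$$
The form $\eta_s$ is symplectic, since its matrix $(1-s)I+s\tilde M_0$ is positive definite. The form $d^cW_s$ is rotation invariant, so Cartan's formula gives
$$\iota_R\eta_s=-d\mu_s.\tag{14}$$
Define a vector field $N_s$ by $\iota_{N_s}\eta_s=-d^c\partial_sW_s$. Then $\partial_s\eta_s+\mathcal L_{N_s}\eta_s=0$, and
$$\partial_s\mu_s+d\mu_s(N_s)=-\eta_s(N_s,R)-\eta_s(R,N_s)=0 .$$
So $\mu_s$ is constant along trajectories of $N_s$, and by (13) these stay bounded. The time-one map $\Theta$ is thus an embedding defined on all of $\mathbb C^n$, with
$$\Theta^*\tilde\omega_0=\omega_{\rm st},\qquad \tilde G_0(\Theta(z))=|z|^2/2.\tag{15}$$

**Step 6: joining the two ends.** In the rescaled variables, the equation $dz/d\sigma=X_\sigma(z)$ becomes
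$$\frac{dz}{d\rho}=\frac{\tilde M_\rho^{-1}\nabla\tilde G_\rho-z}{\rho}.\tag{16}$$
By (14) with $s=1$ and the contraction formula (6), we have $\nabla\tilde G_0=\tilde M_0z$. So the numerator in (16) vanishes at $\rho=0$, and the right side is smooth for $0\le\rho<1$. By Step 3, it is continuous up to $\rho=1$ together with all its $z$-derivatives.

Let $\Phi_\rho$ be the flow of (16), with $\Phi_0=\mathrm{id}$. By (12), $\tilde G_\rho$ is nonincreasing along trajectories. By (13), every trajectory is therefore bounded and exists on all of $[0,1]$. By (11), $\Phi_\rho^*\tilde\omega_\rho$ is constant for $0<\rho<1$, and by continuity also on $[0,1]$. At $\rho=1$ we have $\tilde\omega_1=\omega_0$ and $\tilde G_1=\Gamma$. So $\Phi_1$ is an embedding with
$$\Phi_1^*\omega_0=\tilde\omega_0,\qquad \Gamma\circ\Phi_1\le\tilde G_0.\tag{17}$$

Finally put $\Psi(z)=\Phi_1\big(\Theta(\sqrt{\pi/2}\;z)\big)$. By (10), (15) and (17), the map $\Lambda\circ\Psi$ is a symplectic embedding of $\mathbb R^{2n}$ into itself, and
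$$\Gamma(\Psi(z))\le\tfrac\pi4|z|^2.$$
Hence $\Lambda\circ\Psi$ maps $B(4r)$ into $A_\varphi(r)$. ∎

## 4. General convex functions

**Lemma 6.** *For $\varphi\in\mathcal C_n$ there are regular functions $\varphi_k$ with the following properties. In (a) and (b), the pair $(\psi_k,\psi)$ is either $(\varphi_k,\varphi)$ or $(\varphi_k^*,\varphi^*)$.*

- (a) *$\psi_k\to\psi$ locally uniformly on $\operatorname{int}\operatorname{dom}\psi$.*
- (b) *$\liminf\psi_k(x_k)\ge\psi(x)$ whenever $x_k\to x$.*
- (c) *Given $r>0$ and $0<\lambda<1$, we have $\lambda\Omega_\varphi(r)\subset\Omega_{\varphi_k}(r)\subset\lambda^{-1}\Omega_\varphi(r)$ for large $k$.*

*Proof.* The Moreau envelopes $\inf_w(\varphi(w)+\frac k2|x-w|^2)$ are even and convex, have Lipschitz gradients, and increase to $\varphi$. Convolve the $k$-th envelope with an even mollifier so narrow that the function changes by at most $1/k$ uniformly. This is possible because the gradient is Lipschitz. Then subtract the value at $0$ and add $|x|^2/k$.

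The resulting functions $\varphi_k$ are regular and epi-converge to $\varphi$. By Wijsman's theorem [RW, Theorem 11.34], $\varphi_k^*$ epi-converges to $\varphi^*$. Property (b) is part of the definition of epi-convergence, and (a) holds for epi-convergent convex functions [RW, Theorem 7.17].

For (c), the compact set $\lambda\Omega_\varphi(r)$ lies in $\operatorname{int}\operatorname{dom}H_\varphi$, and $H_\varphi\le\lambda r$ on it. So (a) gives the first inclusion. On the compact set $\partial(\lambda^{-1}\Omega_\varphi(r))$ we have $H_\varphi>r$. By (b), $H_{\varphi_k}>r$ there for large $k$. Since $\Omega_{\varphi_k}(r)$ is convex and contains $0$, the second inclusion follows. ∎

**Proof of Theorem 3 and of (2).** Let $0<\lambda<1$. For large $k$,
$$\lambda^2\Omega_{\varphi_k}(r)\subset\lambda\Omega_\varphi(r)\subset\operatorname{int}\Omega_\varphi(r).$$
By Proposition 5 and scaling, $B(4r\lambda^4)$ embeds symplectically into the first of these sets. Since $\lambda$ is arbitrary, Theorem 3 follows. Symplectic embeddings preserve volume, which gives (2). ∎

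## 5. The equality case

Throughout Lemmas 7–9, assume that $\varphi\in\mathcal C_n$ and that $V_\varphi(r)=(4r)^n/n!$ for one fixed $r>0$. Since $V_{\varphi^*}=V_\varphi$, the same holds for $\varphi^*$. Put
$$D=\operatorname{int}\operatorname{dom}\varphi,\qquad D'=\operatorname{int}\operatorname{dom}\varphi^*,\qquad Z=\{\varphi=0\},\qquad Z'=\{\varphi^*=0\}.$$
The function $g(x)=\max_{y\in Z'}x\cdot y$ is a seminorm, and $g\le\varphi$.

The idea is as follows. Equality in (3) would make $\varphi^*$ affine on the convex hull of the curve $\gamma$. This curve runs from $\nabla\varphi(x)$ to $-\nabla\varphi(x)$, so evenness would force $\varphi^*(\nabla\varphi(x))=0$. The next lemma carries this argument through the approximation.

**Lemma 7.** *Let $x\in D$ and $y\in D'$ satisfy $H_\varphi(x,y)=r$. If $\varphi$ is differentiable at $x$, then $\varphi(x)=g(x)$.*

*Proof.* Take $\varphi_k$ from Lemma 6, and let $Y_k,\Gamma_k$ be the associated functions. Proposition 5 gives $|A_{\varphi_k}(r)|\ge(4r)^n/n!=V_\varphi(r)$, while (c) gives $V_{\varphi_k}(r)\to V_\varphi(r)$. Hence
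$$|\Omega_{\varphi_k}(r)\setminus A_{\varphi_k}(r)|\to0 .$$
Every neighbourhood of $(x,y)$ contains a ball lying in $\lambda\Omega_\varphi(r)$ for some $\lambda<1$. For large $k$ this ball lies in $\Omega_{\varphi_k}(r)$, and therefore meets $A_{\varphi_k}(r)$. So there are points $z_k=x_k+i\xi_k$ with
$$x_k\to x,\qquad y_k:=Y_k(z_k)\to y,\qquad \Gamma_k(z_k)\le r .$$
By (a), $H_{\varphi_k}(x_k,y_k)\to r$. Together with (3), this gives
$$\Gamma_k(z_k)-H_{\varphi_k}(x_k,y_k)\to0.\tag{18}$$
Put $v_k=(px_k+\xi_k)/\ell$ and $\gamma_k=\nabla\varphi_k(v_k)$, so that $\langle\gamma_k\rangle=y_k$.

*The sequence $\xi_k$ is bounded.* By (a), there are $\delta,C>0$ such that, for large $k$, $\varphi_k^*\le C$ on the closed ball of radius $\delta$ about $y_k$. Hence
$$\varphi_k(v_k)\ge y_k\cdot v_k+\delta|v_k|-C.$$
On the other hand, convexity, evenness and $|p|<\ell$ give
$$\varphi_k(v_k)\le\varphi_k(px_k/\ell)+\gamma_k\cdot\xi_k/\ell\le\varphi_k(x_k)+\gamma_k\cdot\xi_k/\ell .$$
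Multiply both estimates by $\ell$ and average. Since $\langle\ell v_k\rangle=\xi_k$, the terms $y_k\cdot\xi_k$ cancel, and we obtain
$$\delta|\xi_k|\le\langle\ell\rangle\,\big(C+\varphi_k(x_k)\big).$$
The right side is bounded by (a).

*Passage to the limit.* The vectors $m_k=\nabla\varphi_k^*(y_k)$ are also bounded, by (a). Pass to a subsequence with $\xi_k\to\xi$ and $m_k\to m$. The functions
$$e_k(\theta)=\varphi_k(m_k)+\varphi_k^*(\gamma_k(\theta))-m_k\cdot\gamma_k(\theta)$$
are nonnegative by Young's inequality. Their averages are $\langle\varphi_k^*(\gamma_k)\rangle-\varphi_k^*(y_k)$, which tend to $0$ by (18). Along a further subsequence, $e_k\to0$ almost everywhere.

We have $v_k\to(px+\xi)/\ell$ pointwise, and this limit tends to $x$ as $\theta\to0$. So we can choose $\theta_j\to0$ and $k_j\to\infty$ with
$$v_{k_j}(\theta_j)\to x,\qquad e_{k_j}(\theta_j)\to0.$$
By (a), the gradients $\gamma_{k_j}(\theta_j)$ are bounded, and each of their cluster points is a subgradient of $\varphi$ at $x$. They therefore converge to $y_0:=\nabla\varphi(x)$. Now (b) gives
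$$\varphi(m)+\varphi^*(y_0)\le m\cdot y_0 .$$
The same argument with $\theta\to\pi$ replaces $x$ by $-x$, and gives $\varphi(m)+\varphi^*(-y_0)\le-m\cdot y_0$. Adding the two inequalities shows that $\varphi^*(y_0)=0$. Hence $y_0\in Z'$ and
$$\varphi(x)=x\cdot y_0\le g(x)\le\varphi(x).\qquad∎$$

**Lemma 8.** *We have $\varphi=g$ on $\{x\in D:\varphi(x)<r\}$.*

*Proof.* Let $b=\sup_{D'}\varphi^*\in[0,\infty]$. If $b=0$, lower semicontinuity gives $\varphi^*=I_{Z'}$, so $\varphi=g$ everywhere.

If $b>0$, then $\varphi^*$ takes every value in $[0,b)$ on $D'$. By Lemma 7, $\varphi=g$ almost everywhere on the open set
$$O=\{x\in D:\ r-b<\varphi(x)<r\}.$$
By continuity, $\varphi=g$ on all of $O$. This finishes the case $b=\infty$.

If $0<b<\infty$, then $D'$ is bounded, so $D=\mathbb R^n$. Every $x\ne0$ with $\varphi(x)<r$ then has a multiple $\lambda x\in O$ with $\lambda\ge1$. Therefore $g(x)\le\varphi(x)\le\varphi(\lambda x)/\lambda=g(x)$. ∎

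**Lemma 9.** *The function $\varphi$ has the form (1) for some symmetric convex bodies $K_i\subset E_i$.*

*Proof.* Let $E_2=\{g=0\}=(Z')^\perp$. Since $g\le\varphi$, we have $Z\subset E_2$. On the connected set $E_2\cap D$, the function $\varphi$ is continuous and vanishes at $0$. By Lemma 8 it takes no value in $(0,r)$ there, so it vanishes identically there. If $x\in E_2\cap\operatorname{dom}\varphi$, then $\lambda x\in E_2\cap D$ for $0\le\lambda<1$, and lower semicontinuity gives $\varphi(x)=0$.

Thus $Z$ is a convex body in $E_2$, and $\varphi=I_Z$ on $E_2$. The same argument for $\varphi^*$ shows that $\varphi^*=I_{Z'}$ on $Z^\perp=E_2^\perp$.

Consider the convex function $x\mapsto\min_{w\in E_2}\varphi(x+w)$. Since $\varphi$ has compact sublevel sets, the minimum is attained and this function is lower semicontinuous. Its Legendre transform is $\varphi^*+I_{E_2^\perp}=I_{Z'}$. Hence
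$$\min_{w\in E_2}\varphi(x+w)=g(x)\qquad(x\in\mathbb R^n).\tag{19}$$

The recession function $\varphi_\infty(x)=\sup_{\lambda>0}\varphi(\lambda x)/\lambda$ is even and sublinear, and satisfies
$$\varphi(x'+x)\le\varphi(x')+\varphi_\infty(x)\tag{20}$$
(see [R, Theorem 8.5]). So $E_1=\{\varphi_\infty<\infty\}$ is a subspace. Since $\varphi=I_Z$ on $E_2$ and $Z$ is bounded, $E_1\cap E_2=\{0\}$.

Fix $x\in\mathbb R^n$. By (19), for each integer $j\ge1$ there is $x^{(j)}\in x+E_2$ with $\varphi(jx^{(j)})=jg(x)$. By convexity,
$$\varphi(\lambda x^{(j)})\le\lambda g(x)\qquad(0<\lambda\le j).$$
Taking $\lambda=1$ shows that the sequence $x^{(j)}$ is bounded. By lower semicontinuity, any cluster point $\bar x\in x+E_2$ satisfies $\varphi_\infty(\bar x)\le g(x)$. Therefore $\mathbb R^n=E_1\oplus E_2$. If $x\in E_1$, then $\bar x=x$, so $\varphi_\infty\le g$ on $E_1$.

Now let $x_i\in E_i$. If $x_2\in Z$, then (19) and (20) give
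$$g(x_1)\le\varphi(x_1+x_2)\le\varphi_\infty(x_1)\le g(x_1).$$
If $x_2\notin Z$, then $\infty=\varphi(x_2)\le\varphi(x_1+x_2)+\varphi_\infty(-x_1)$, so $\varphi(x_1+x_2)=\infty$. Thus
$$\varphi(x_1+x_2)=g(x_1)+I_Z(x_2).$$
Finally, $g$ is a norm on $E_1$, because its kernel is $E_2$. ∎

**Proof of the equality statements in Theorem 1.** Let $\varphi$ have the form (1), where $K_1,K_2$ are arbitrary symmetric convex bodies of dimensions $d_1,d_2$. The function $V_\varphi$ is unchanged by invertible linear changes of the variable $x$, so we may take $E_1,E_2$ to be complementary coordinate subspaces. Then
$$\Omega_\varphi(r)=\big\{x_2\in K_2,\ \ y_1\in K_1^\circ,\ \ \|x_1\|_{K_1}+\|y_2\|_{K_2^\circ}\le r\big\}.$$
The formula for the volume of an $\ell_1$-sum gives
$$V_\varphi(r)=\frac{r^n}{n!}\prod_{i=1}^2 d_i!\,|K_i||K_i^\circ| ,$$
where a factor with $d_i=0$ equals $1$. By (2) applied to $I_{K_i}$, the $i$-th factor is at least $4^{d_i}$. So equality in (2), for one $r$ or for all $r$, means that both factors attain this bound. By Theorem H, this happens exactly when $K_1$ and $K_2$ are Hanner polytopes. Together with Lemma 9, this proves Theorem 1. ∎

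**Proof of Corollary 2.** For $s>0$ let $r_s=\sup\{r:f(r)>s\}<\infty$, with $\sup\emptyset=0$. The set $\{f(H_\varphi)>s\}$ lies between $\{H_\varphi<r_s\}$ and $\{H_\varphi\le r_s\}$.

For $r>0$, the set $\{H_\varphi<r\}$ contains $\lambda\Omega_\varphi(r)$ for all $0<\lambda<1$, so its volume is $V_\varphi(r)$. The set $\{H_\varphi=0\}$ is null, because $|x\cdot y|\le H_\varphi(x,y)$. Setting $V_\varphi(0)=0$, we obtain
$$\iint f(H_\varphi)=\int_0^\infty V_\varphi(r_s)\,ds\ \ge\ \int_0^\infty\frac{(4r_s)^n}{n!}\,ds=\frac{4^n}{(n-1)!}\int_0^\infty f(r)r^{n-1}dr .$$
Since $r_s>0$ on a set of positive measure, equality forces equality in (2) at some positive level, and then $\varphi$ is a Hanner function. Conversely, Hanner functions give equality at every level. ∎
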